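# Stationary hyperboloidal trumpet slicings of rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohme, Hannam, Husa and Ó Murchadha combined the harmonic and 1+log slicing conditions and included an offset $K_0>0$ in the mean curvature. They found numerically that the resulting condition has stationary solutions in the Schwarzschild spacetime, which run from a cylindrical throat to future null infinity. We prove that the same condition has such solutions in every subextremal Kerr and Kerr–Newman spacetime, provided $K_0$ is large enough. The spin need not be small, and no source function is added. The slices can be given any finite degree of differentiability, up to and including null infinity, and we find the position of the throat to leading order. For the Schwarzschild spacetime we prove existence for every $K_0>0$.

## 1. Introduction

A foliation for black-hole simulations should ideally do two things. It should stay away from the singularity, and it should reach future null infinity $\mathscr I^+$, where the gravitational waveform is defined. The trumpet slices of the moving-puncture method achieve the first [1], and hyperboloidal slices achieve the second. In practice the slices are generated by an evolution equation for the lapse, usually of Bona–Massó type [2]. A simulation can only settle down if that equation has a stationary solution on the final black hole.

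Ohme, Hannam, Husa and Ó Murchadha [3] asked which Bona–Massó conditions have stationary solutions with both properties. They arrived at the case $n=2$ of
$$(\partial_t-\mathcal L_\beta)\alpha=(\alpha^2+n\alpha)(K-K_0).\tag{1}$$
By integrating an ordinary differential equation numerically, they obtained hyperboloidal trumpets in the Schwarzschild spacetime.

Later hyperboloidal gauges use source terms built from a reference metric [4]. Stationary trumpets for these have been computed in spherical symmetry [5], and Zhu and Östör have recently evolved a binary with a gauge of this kind [6]. Without the offset, the stationary Bona–Massó equation has been integrated for many gauge functions, again in spherical symmetry [7].

Merger remnants rotate, however, and much less is known about the Kerr spacetime. Hyperboloidal slices of constant mean curvature have been computed outside the horizon [8], and the puncture geometry has been studied numerically [9]. Dennison, Baumgarte and Montero [10] found explicit trumpets that end at spatial infinity. They left open whether rotating trumpets are compatible with the gauge conditions used in simulations. The difficulty is that, without spherical symmetry, the stationary condition is a quasilinear partial differential equation of mixed elliptic–hyperbolic type [11]. It degenerates at the throat, whose position is unknown, and in the hyperboloidal case also at $\mathscr I^+$.

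In this paper we solve this equation for condition (1), for all subextremal spins and charges. Our small parameter is $1/K_0$. For large $K_0$ the slices follow the light cones of Pretorius and Israel [12], and bend into a cylinder within a thin layer at the horizon. To leading order this layer depends only on the surface gravity, which is constant over the horizon for any spin.

We use three established tools: the multiplier method for transonic flow [13], Kato's Galerkin argument for locally coercive equations [14], and the symmetrizing variable of Makino, Ukai and Kawashima [15].

## 2. Preliminaries

### 2.1 Geometry of the outgoing light cones

We set $M=1$ and fix a spin $a$ and a charge $e$ with $a^2+e^2<1$. In Boyer–Lindquist coordinates $(T,r,\vartheta,\varphi)$ let
$$\Delta=r^2-2r+a^2+e^2,\qquad \Sigma=r^2+a^2\cos^2\vartheta,\qquad dr_*=(r^2+a^2)\,dr/\Delta .$$
The roots of $\Delta$ are $r_\pm$, and the surface gravity is $\kappa=(r_+-r_-)/(2(r_+^2+a^2))$.

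All unknowns will be axisymmetric. On such functions the inverse metric acts as
$$\Sigma\, g^{-1}=-\Big[\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\vartheta\Big]\partial_T^2+\Delta\,\partial_r^2+g_{S^2}^{-1}.$$
We write $D$ for the covariant derivative of the unit sphere and $i,j$ for angular indices.

**Lemma 1.** *There are null functions $u_+=u$ and $u_-=v$, of the form $T\mp(r_*+\chi)$, and coordinates $(\lambda,\omega)$, $\omega\in S^2$, replacing $r$ and the angles, such that for $\iota=\pm1$*
$$g^{-1}=-2\iota\,\partial_{u_\iota}\partial_\lambda+F\,\partial_\lambda^2+2U^i\partial_i\partial_\lambda+\gamma^{ij}\partial_i\partial_j,\qquad d\mathrm{vol}=S\,du_\iota\,d\lambda\,d\omega .\tag{2}$$
*The horizon is $\lambda=0$, and the chart $(v,\lambda,\omega)$ extends smoothly across it. With a prime denoting $\partial_\lambda$:*

*(a) $\gamma$ is positive definite and $F>0$ for $\lambda>0$. At the horizon $F=2\kappa\lambda+O(\lambda^2)$, $U=O(\lambda)$, and $v-u-\kappa^{-1}\ln\lambda$ is smooth.*

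*(b) The quantities $\chi$, $\lambda-r$, $F$, $\lambda^2U$, $\lambda^2\gamma$ and $S/\lambda^2$ are smooth in $(1/\lambda,\omega)$ at $\lambda=\infty$. The last two are positive there.*

*(c) The expansion $\theta=S'/S$ satisfies $\theta>0$ and $\theta'\le-\theta^2/2$ for $\lambda\ge0$.*

These are the cones of [12]. We include a proof of the properties we need.

*Proof.* The functions $u,v$ are null if
$$\partial_r\chi=-\frac{\mathcal C}{r^2+a^2+\sqrt{\mathcal R}},\qquad \mathcal C=|D\chi|^2+a^2\sin^2\vartheta,\qquad \mathcal R=(r^2+a^2)^2-\Delta\,\mathcal C .$$
This is a Hamilton–Jacobi equation on $S^2$, smooth in the "time" $1/r$. We impose $\chi=0$ at $1/r=0$. On the characteristic that starts at $\vartheta_*$ we have $\mathcal C=a^2\sin^2\vartheta_*$. In terms of $\tau=\int_r^\infty\mathcal R^{-1/2}dr$ it obeys $\vartheta_{\tau\tau}=-a^2\sin\vartheta\cos\vartheta$, with $\vartheta_\tau(0)=0$ and $|\vartheta_\tau|\le|a|$.

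For $r\ge r_+$ we have $a^2\Delta\le a^2(r-|a|)^2\le(r^2+a^2)^2/16$. Hence $|a|\tau\le\pi/\sqrt{15}<1$ and $|\partial\tau/\partial\vartheta_*|\le\tau/30$. Sturm comparison gives $\partial\vartheta/\partial\vartheta_*\ge\cos a\tau$ at fixed $\tau$. At fixed $r$, therefore,
$$\partial\vartheta/\partial\vartheta_*\ge\cos1-1/30>0 .$$
The characteristics do not cross, so $\chi$ is smooth from infinity to slightly below $r_+$.

Label each characteristic by its starting point $\omega$, and put $\lambda=\int_{r_+}^r\Sigma\,\mathcal R^{-1/2}dr$ along it. This is the affine parameter of $-\nabla u$, which gives (2). Statements (a) and (b) follow from $\partial_r\lambda=\Sigma/(r_+^2+a^2)$ at the horizon and $\Sigma\,\mathcal R^{-1/2}=1+O(r^{-2})$ at infinity. Raychaudhuri's equation and the null energy condition give $\theta'\le-\theta^2/2$. Since $\theta\sim2/\lambda$ at infinity, $\theta$ is positive. ∎

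We call a function *smooth at infinity* if it is smooth in $(1/\lambda,\omega)$. We shall use the following elementary fact.

(★) Let $Z'=\Phi(1/\lambda,\omega,Z)$, with $\Phi$ and the initial data smooth. If $Z$ converges uniformly to a root of $\Phi(0,\omega,\cdot)$ at which $\partial_Z\Phi<0$, then $Z$ is smooth at infinity.

Indeed, the equation determines a formal series in $1/\lambda$. The difference between $Z$ and a high truncation of this series solves a damped linear equation whose source decays to high order. It therefore decays to that order, together with its derivatives.

### 2.2 The slicing condition as an equation for the time function

For a time function $t$ put
$$w=\sqrt{-g^{-1}(dt,dt)}=\frac1\alpha,\qquad N=-\alpha\nabla t,\qquad m=\frac{\alpha}{\alpha+n}.$$
We use the sign convention $K=\nabla\cdot N$ of [3]. Condition (1) reads $N(\alpha)=(\alpha+n)(K-K_0)$, which is equivalent to each of
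$$\nabla\cdot\frac{N}{\alpha+n}=\frac{K_0}{\alpha+n},\qquad\quad \nabla\cdot(m\nabla t)+K_0\,mw=0 .\tag{3}$$
The linearization of the last expression is
$$\phi\mapsto\nabla\cdot(m\,G\,d\phi)+K_0m^2N(\phi),\qquad G=g^{-1}+(1-m)\,N\otimes N .\tag{4}$$

The slicing is stationary if $t=u_\iota+\psi(\lambda,\omega)$. From now on angular indices are raised, and norms are taken, with $\gamma$. With $c=\iota-U\cdot D\psi$, equation (2) gives
$$w^2=2c\psi'-F\psi'^2-|D\psi|^2,\qquad N^\lambda=\alpha(c-F\psi'),\qquad N^i=-\alpha(U^i\psi'+D^i\psi).\tag{5}$$
It follows that
$$\begin{aligned}F+(N^\lambda)^2&=\alpha^2\big(c^2-F|D\psi|^2\big),\\ U^i+N^\lambda N^i&=\alpha^2\big[U^i(c\psi'-|D\psi|^2)-(c-F\psi')D^i\psi\big].\end{aligned}\tag{6}$$

A *hyperboloidal trumpet slicing of class $C^k$* is a stationary $C^k$ time function on a region $\lambda>X_\infty(\omega)$, with $X_\infty<0$, that has two properties.

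- It extends to $\mathscr I^+$ as a $C^k$ function whose gradient is timelike for the conformal metric $r^{-2}g$.
- The *throat* $\lambda=X_\infty(\omega)$ is a spacelike hypersurface. As $v\to-\infty$, each slice converges to it exponentially in $C^k$, and the lapse tends to zero exponentially.

In particular, each slice has an infinitely long cylindrical end that stays away from the inner horizon and the singularity.

## 3. Construction of rotating hyperboloidal trumpets

**Theorem.** *Let $a^2+e^2<M^2$, $n>0$ and $k\ge2$. There is a $K_*$ such that, for every $K_0>K_*$, the Kerr–Newman spacetime has an axisymmetric hyperboloidal trumpet slicing of class $C^k$ that satisfies (1). At $\mathscr I^+$ one has $\alpha/r\to K_0/2$ and $K\to3K_0/2$. The throat lies at*
$$r=r_+-\frac{r_+-r_-}{4K_0^2\,(r_+^2+a^2\cos^2\vartheta)}+O(K_0^{-3}).\tag{7}$$
*The threshold $K_*$ is uniform on compact sets of subextremal parameters.*

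Sections 3.1–3.3 produce approximate solutions of arbitrarily high order in $\varepsilon=1/K_0$. Section 3.4 corrects one of them to an exact solution, from $\mathscr I^+$ to just beyond the surface where the equation changes type. Section 3.5 continues it to the throat. Throughout, $\varepsilon$ is sufficiently small, and all constants are locally uniform in $(a,e)$.

### 3.1 The radial profile

If angular terms are dropped and $b=N^\lambda$, then (3) and (5) become
$$\alpha^2=b^2+F,\qquad b'+\theta b-\frac{b\,\alpha'}{\alpha+n}=K_0 .\tag{8}$$
For large $K_0$ the difference $\alpha-b$ turns out to be small. We therefore *define* $b$ and $\alpha_0$, for each $\omega$, by
$$n\,b'=(b+n)(K_0-\theta b),\qquad \alpha_0=\sqrt{b^2+F}.\tag{9}$$
The initial condition $b(\lambda_0)=b_0$ is chosen so that $\alpha_0^2$ has a double zero at $\lambda_0$:
$$b_0^2+F=0,\qquad 2b_0(1+b_0/n)(K_0-\theta b_0)+F'=0 .$$
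In the unknowns $(b_0/\varepsilon,\lambda_0/\varepsilon^2)$ these equations are smooth at $\varepsilon=0$, where they have the nondegenerate root $(-\kappa,-\kappa/2)$. Because $\kappa$ is constant, they depend on $\omega$ only at order $\varepsilon^2$. The implicit function theorem gives
$$b_0=-\kappa\varepsilon-\frac{\kappa^2\varepsilon^2}{n}+O(\varepsilon^3),\qquad \lambda_0=\lambda_*+O(\varepsilon^4),\qquad \lambda_*=-\frac{\kappa\varepsilon^2}{2}+O(\varepsilon^3),\tag{10}$$
where $\lambda_*$ does not depend on $\omega$.

We introduce a radial coordinate $y$ by
$$e^y=e^{(\lambda-\lambda_*)/(n\varepsilon)}-1,\qquad m_*=\frac{e^y}{1+e^y},\qquad \partial_y=n\varepsilon m_*\partial_\lambda ,$$
and set
$$e^{y_s}=(\kappa\varepsilon/n)^2,\qquad A=1-e^{y_s-y}.$$
The equation will change type near $y=y_s$. Until section 3.4 we work on $y\ge y_s-\frac14$. We abbreviate
$$\rho=1+\lambda,\quad \delta=\frac\varepsilon\rho,\quad \bar\alpha=\alpha_0+\varepsilon,\quad m_0=\frac{\alpha_0}{\alpha_0+n},\quad d=\alpha_0-b,\quad \sigma=1-\varepsilon\theta b .$$

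The signs $\lesssim$ and $\asymp$ denote pointwise bounds that are uniform in $\varepsilon$. We write $f=\mathcal O(h)$ if *every* derivative $D^q\partial_y^pf$ is bounded by $C|\ln\varepsilon|^Ch$, with $C=C(p,q)$ and tensors measured in the round metric. A positive $f$ is *regular* if $f=\mathcal O(f)$. Sums, products and powers of regular functions are regular.

**Lemma 2.** *The function $\alpha_0$ is regular, and $\varepsilon^2\lesssim\alpha_0\lesssim1/\delta$. Moreover*
$$m_0=m_*(1+\mathcal O(\delta)),\quad d=\mathcal O(\delta),\quad \partial_y\ln\alpha_0=\sigma+\mathcal O(\delta),\quad 1+\frac{F}{n\alpha_0}=A+\mathcal O(\delta),\tag{11}$$
$$F=\mathcal O(\delta\bar\alpha),\qquad U=\mathcal O(\delta\bar\alpha\rho^{-2}),\qquad \int_\lambda^\infty\frac{d\lambda}{\alpha_0\bar\alpha}\lesssim\frac{\varepsilon|\ln\varepsilon|}{\bar\alpha}.\tag{12}$$
*Finally, $0<\sigma\le1+C\varepsilon$, and $\sigma\le\frac12$ for $y\ge2|\ln\varepsilon|$.*

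*Proof.* First let $|\lambda|\le2\varepsilon$. There $b$ and $\alpha_0^2$ are smooth functions of $(\xi,\varepsilon,\omega)$, where $\xi=\lambda/\varepsilon$. At $\varepsilon=0$ we have $b=n(e^{\xi/n}-1)$ and $\alpha_0^2=b^2$. Dividing out the double zero shows that, for $\lambda>\lambda_0$,
$$\alpha_0=n\big(e^{(\lambda-\lambda_0)/(n\varepsilon)}-1\big)(1+\varepsilon f_1),\qquad d=\varepsilon f_2,\tag{13}$$
with $f_1,f_2$ smooth in $(\xi,\varepsilon,\omega)$. By (10) and $e^y\gtrsim\varepsilon^2$, we get $\alpha_0=ne^y(1+\mathcal O(\varepsilon))$ and $d=\varepsilon(\kappa+\mathcal O(\bar\alpha))$. Since $F=2\alpha_0d-d^2$, this proves (11) in this range.

For $\lambda\ge0$, the function $h=n/(b+n)$ satisfies the linear equation $n\varepsilon h'=-h+n\varepsilon\theta(1-h)$. Thus
$$Sh=(Sh)|_{\lambda=0}\,e^{-\lambda/(n\varepsilon)}+\int_0^\lambda S'(\tilde\lambda)\,e^{-(\lambda-\tilde\lambda)/(n\varepsilon)}\,d\tilde\lambda .$$
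Both terms are positive and bound their own angular derivatives up to constants. Radial derivatives are controlled by the equation. So $h$ is regular, $h=1-m_*+\mathcal O(\delta)$, and
$$h=n\varepsilon\theta\,(1+O(\varepsilon))+e^{-\lambda/(n\varepsilon)}(1+O(\varepsilon+\lambda)).$$
Hence $b=n(1-h)/h$ is regular for $\lambda\ge\varepsilon$, with $b\lesssim1/\delta$. Also $\sigma=O(\varepsilon)$ for $y\ge2|\ln\varepsilon|$.

Next we claim that $b'>K_0/5$, which is true at $\lambda=0$. At a first point of equality, (9) forces $\theta b>K_0/2$. Lemma 1(c) then gives
$$nb''\ge(b+n)\,\theta\,(\theta b/2-b')>0,$$
a contradiction. Therefore $\sigma>0$, and $b\gtrsim\lambda/\varepsilon$ for $\lambda\ge\varepsilon$. It follows that $d=F/(\alpha_0+b)=\mathcal O(\delta)$ there. The rest of (11) now follows from (9).

The first two bounds in (12) follow from Lemma 1 and $\varepsilon\bar\alpha\gtrsim|\lambda|+\varepsilon^2$. The third follows from (13) and $b'>K_0/5$. ∎

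We call $\lambda\ge\kappa\varepsilon^2$ the *outer zone* and use $\iota=1$ there. We call $\lambda\le2\kappa\varepsilon^2$ the *inner zone* and use $\iota=-1$ there. In each zone $\alpha_0+\iota b$ is regular and $\asymp\bar\alpha$. Define
$$\psi_\iota'=\frac{\iota}{\alpha_0(\alpha_0+\iota b)},\qquad \psi_+|_{\lambda=\infty}=0,\qquad u+\psi_+=v+\psi_-\ \text{ at }\lambda=\kappa\varepsilon^2 .$$
Then $\psi_\iota'=\mathcal O(1/(\alpha_0\bar\alpha))$, and $D\psi_\iota=\mathcal O(\varepsilon/\bar\alpha)$ by (12).

Since $\psi_+'-\psi_-'=2/F$, Lemma 1(a) shows that $u+\psi_+$ and $v+\psi_-$ differ by $\mathcal O(\varepsilon^2)$ on the overlap. We join them with a cutoff in $\lambda/\varepsilon^2$ and call the result $t_0$. By (★) applied to $h$, the function $t_0-u$ is smooth at infinity. It equals $-2\varepsilon^2/\lambda+O(\lambda^{-2})$ there.

### 3.2 The linearized operator

Let
$$\mathcal E(t)=m_0^{-1}\big[\nabla\cdot(m\nabla t)+K_0mw\big],$$
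and let $L_t$ be its linearization on stationary functions. Put
$$\Gamma=\frac{\alpha_0+n}{n\varepsilon^2},\qquad B=1+A\sigma+m_*(1-A),\qquad \Theta=\frac1{\varepsilon\bar\alpha\,\Gamma},\qquad \nu=1-m_*+\delta .$$
We call $t$ *admissible* if $\partial_y(t-t_0)=\mathcal O(\delta\Theta)$ and $t-t_0=\mathcal O(\delta\varepsilon/\bar\alpha)$. In each zone this implies $\psi'=\psi_\iota'(1+\mathcal O(\delta))$ and $D\psi=\mathcal O(\varepsilon/\bar\alpha)$.

**Lemma 3.** *For admissible $t$,*
$$\begin{aligned}L_t\phi={}&\Gamma\big[(A+\mathcal O(\delta))\,\partial_y^2\phi+(B+\mathcal O(\delta))\,\partial_y\phi+\mathcal O(\delta)\,D\partial_y\phi\big]\\&+\big(\gamma^{ij}+\mathcal O(\delta\nu\rho^{-2})\big)D_iD_j\phi+\mathcal O(\rho^{-2})\,D\phi .\end{aligned}\tag{14}$$
*Moreover $\mathcal E(t_0)=\mathcal O(\delta\,\Gamma\Theta)$.*

*Proof.* From (5) and (12),
$$\alpha=\alpha_0(1+\mathcal O(\delta)),\quad \frac m{m_0}=1+\mathcal O(\delta\nu),\quad N^\lambda=b+\mathcal O(\delta\bar\alpha),\quad N^i=\mathcal O(\varepsilon\rho^{-2}).$$
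In the outer zone we insert these directly into $G$. In the inner zone we write $G=(g^{-1}+N\otimes N)-mN\otimes N$ and use (6) together with $\varepsilon^2\lesssim\alpha_0$. Since $F+(1-m_0)b^2=m_0(F+n\alpha_0)$, both zones give
$$G^{\lambda\lambda}=nm_0\alpha_0\,(A+\mathcal O(\delta)),\qquad G^{ij}=\gamma^{ij}+\mathcal O(\delta^2\rho^{-2}).$$
The mixed component $G^{\lambda i}$ is $\mathcal O(\varepsilon m_0)$ in the inner zone and $U^i+\mathcal O(\varepsilon m_0\rho^{-2})$ in the outer zone.

By (4), the radial part of $L_t\phi$ is
$$\frac{1}{n\varepsilon^2m_*m_0S}\,\partial_y\big[Sm_0\alpha_0(A+\mathcal O(\delta))\,\partial_y\phi\big]+\Gamma\,(m_*+\mathcal O(\delta))\,\partial_y\phi .$$
Now use (11), $\partial_yA=1-A$, $\partial_y\ln m_*=1-m_*$ and $\partial_y\ln S=\mathcal O(\delta)$. This gives the coefficients $A$ and $B$.

The component $G^{\lambda i}$ contributes $\mathcal O(\delta^2\Gamma)$ to the coefficients of $D\partial_y\phi$ and $\partial_y\phi$. The coefficient of $D_i\phi$ is
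$$(m_0S)^{-1}\big[(mSG^{\lambda i})'+D_j(mSG^{ij})\big]+K_0m^2N^i/m_0 .$$
This is $\mathcal O(\rho^{-2})$. For the term $U^i$ in the outer zone one uses $U'=\mathcal O(\rho^{-2})$, $m'/m=\mathcal O(1/(\varepsilon\alpha_0))$ and (12). This proves (14).

By (3), the claim about $\mathcal E(t_0)$ amounts to
$$(\alpha+n)\,\nabla\cdot\frac N{\alpha+n}-K_0=\mathcal O\Big(\frac{\alpha_0}{\rho\bar\alpha}\Big).\tag{15}$$
For $\psi=\psi_\iota$, equation (5) gives the sharper estimates
$$\alpha=\alpha_0\big(1+\mathcal O(\delta^2\alpha_0/\bar\alpha)\big),\qquad N^\lambda=b+\mathcal O(\delta^2\alpha_0).$$
These errors and the angular divergence contribute $\mathcal O(\delta(\alpha_0+n)/\rho)$ to (15). That is small enough, because $\varepsilon^2\lesssim\alpha_0\lesssim1/\delta$.

What remains is the defect of $(\alpha_0,b)$ in (8). By (9) it equals
$$-b\,\partial_\lambda\ln\Big(1+\frac d{b+n}\Big).$$
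For $\lambda\le2\varepsilon$ this is $\mathcal O(\bar\alpha)$ by (13), and $\bar\alpha^2\lesssim\alpha_0$ there. For $\lambda\ge\varepsilon$ it is $\mathcal O(1/\rho)$ by (11). Both bounds imply (15). Finally, (14) shows that the cutoff changes $\mathcal E$ by $\mathcal O(\varepsilon^2\Gamma)$, in a region where $\Theta\asymp1$. ∎

### 3.3 Approximate solutions of every order

**Lemma 4.** *For every $\ell\ge0$ there is an admissible $t_\ell$ with $\mathcal E(t_\ell)=\mathcal O(\delta^{\ell+1}\Gamma\Theta)$ such that $t_\ell-u$ is smooth at infinity.*

*Proof.* Given $t_\ell$, we set $t_{\ell+1}=t_\ell+\phi$, where
$$\Gamma(A\partial_y^2+B\partial_y)\phi=-\mathcal E(t_\ell),\qquad \phi=-\int_y^\infty\Theta\eta\,dy .$$
The equation for $\eta$ is $A\partial_y\eta+\tilde B\eta=f$. Here $f=\mathcal O(\delta^{\ell+1})$, and by (11)
$$\tilde B=B+A\,\partial_y\ln\Theta=1-Am_*\sigma+m_*(1-A)+A\sigma\varepsilon/\bar\alpha+\mathcal O(\delta).$$

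For $|y-y_s|\le\frac14$ we have $\tilde B=1+A+\mathcal O(\varepsilon)$. We take the solution that is smooth at the zero of $A$,
$$\eta(y)=\int_{y_s}^y\exp\Big(-\int_{\tilde y}^y\frac{\tilde B}A\Big)\frac{f(\tilde y)}{A(\tilde y)}\,d\tilde y .$$
The substitution $\tilde y-y_s=\tau(y-y_s)$ turns this into an integral over $0\le\tau\le1$. The integrand is $\tau^{\tilde B(y_s)-1}f$ times a smooth factor of size $\mathcal O(1)$. So $\eta=\mathcal O(\delta^{\ell+1})$ on this interval.

For $y\ge y_s+\frac14$ we have $\frac15\le A\le1$ and $\tilde B\ge1-m_*\sigma-\varepsilon^{1/2}$. By Lemma 2, $\tilde B\ge\frac14$ outside the interval $0\le y\le2|\ln\varepsilon|$, and $\tilde B\ge-2\varepsilon^{1/2}$ inside it. The propagator from $\tilde y$ to $y>\tilde y$ is therefore at most
$$C\exp\big[-\tfrac14(y-\tilde y-2|\ln\varepsilon|)_+\big].$$
Since $\partial_y\ln\delta=O(\varepsilon)$, integration loses only a logarithm. Angular derivatives are estimated by differentiating the equation, and $y$-derivatives are read off from it. Thus $\eta=\mathcal O(\delta^{\ell+1})$ everywhere.

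Since $\Theta\,dy\asymp d\lambda/(\alpha_0\bar\alpha)$, (12) gives $\phi=\mathcal O(\delta^{\ell+1}\varepsilon/\bar\alpha)$. So $t_{\ell+1}$ is admissible. Smoothness at infinity follows from (★). The new residual is
$$\mathcal E(t_{\ell+1})=\int_0^1\big[L_{t_\ell+\tau\phi}-\Gamma(A\partial_y^2+B\partial_y)\big]\phi\,d\tau .$$
By (14) and the identity $\rho^{-2}\varepsilon/\bar\alpha=\delta^2\Gamma\Theta$, it is $\mathcal O(\delta^{\ell+2}\Gamma\Theta)$. ∎

### 3.4 An exact solution across the change of type

Fix $k\ge20$. The remaining steps lose at most ten derivatives, which is harmless because $k$ is arbitrary. We choose, in this order, a large exponent $J$, a large $\ell$ and a small $\varepsilon$.

**Proposition 5.** *There is a solution $t=t_\ell+\phi$ of (3) on $y>y_s-\frac15$ such that $\phi$ and its derivatives up to order $k-1$ are bounded by $C\delta^{J/2-3}$.*

*Proof.* **Step 1: removing the inner boundary.** Modify $A$ for $y<y_s-\frac14$ so that it is constant near $-\infty$ and satisfies $A\ge-\frac13$ and $0\le\partial_yA\le1-A$. Let $\Xi(y)$ be a cutoff that vanishes for $y\le y_s-\frac14$ and equals one for $y\ge y_s-\frac15$. On $\mathbb R\times S^2$ define
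$$\mathcal P(\phi)=\Xi\,\mathcal E(t_\ell+\phi)+(1-\Xi)\big[\varepsilon^{-2}\big(A\partial_y^2+(1+A)\partial_y\big)+\gamma^{ij}D_iD_j\big]\phi .$$
Write $\mathcal P(\phi)=\Xi\,\mathcal E(t_\ell)+L\phi+\mathcal Q(\phi)$, with $L$ linear and $\mathcal Q$ at least quadratic. The operator $L$ has the form (14) on the whole cylinder, if we interpolate $\Gamma$ to $\varepsilon^{-2}$ and $B$ to $1+A$ on the left.

**Step 2: the linear estimate.** Let $\phi=-\int_y^\infty\eta\,dy$ with $\eta\in C_c^\infty$. We use the multiplier $\mu\,\partial_y\phi$, where
$$\mu=m_*\rho^J .$$
There are no boundary terms, because $\mu$ decays exponentially as $y\to-\infty$.

After integration by parts, the coefficient of $\mu\Gamma(\partial_y\phi)^2$ is, up to $\mathcal O(\delta)$,
$$B-\frac{\partial_y(\mu\Gamma A)}{2\mu\Gamma}=\frac12+m_*\Big(1-\frac A2\Big)+A\sigma\Big(1-\frac{m_*}2\Big)+\mathcal O(\delta)\ \ge\ \frac18 .\tag{16}$$
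Here we used $\partial_y\ln\Gamma=m_*\sigma+\mathcal O(\delta)$. Where $A$ has been modified, the left side is at least $\frac12+A-o(1)$, so the same bound holds.

The angular gradient appears with the quadratic form
$$\tfrac12\partial_y(\mu\gamma)=\tfrac12\mu\big[(1-m_*)\gamma+n\varepsilon m_*(J\gamma/\rho+\gamma')\big]\gtrsim\mu\nu\gamma .$$
This holds for large $J$, because $\gamma'\ge-C\gamma/\rho$. The two terms together control
$$E[\phi]=\int\mu\,\big[\Gamma(\partial_y\phi)^2+\nu|D\phi|^2\big]\,dy\,d\omega .$$
All error terms in (14) contribute $o(1)E[\phi]$. For the mixed derivative, integrate by parts on the sphere. For the last term, use $\Gamma\nu\rho^2\gtrsim1/\varepsilon$.

Now let $Z$ be a product of $q$ rotation generators and $p$ factors $\partial_y$, with $p+q\le k$. Assign it the rank $[Z]=2q+p$. By Leibniz' rule, $ZL\phi-LZ\phi$ is the sum of $p\,\partial_y(\Gamma A)\,\partial_yZ\phi$ and terms of three kinds:
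$$\mathcal O(\Gamma)\,\partial_y\tilde Z\phi\ \text{ with }[\tilde Z]<[Z],\qquad \mathcal O(\delta\Gamma)\,\partial_y\tilde Z\phi,\qquad \mathcal O(\rho^{-2})\,D\tilde Z\phi .$$
In each of them $\tilde Z$ has order at most $k$. The leading term has a favourable sign, since $\Gamma^{-1}\partial_y(\Gamma A)\ge-o(1)$. Define
$$\langle f_1,f_2\rangle=\sum_Z\varpi^{[Z]}\!\int\mu\,Zf_1\,Zf_2\,dy\,d\omega,\qquad \|\phi\|^2=\sum_Z\varpi^{[Z]}E[Z\phi],$$
with $\varpi=|\ln\varepsilon|^{-C_1}$. For large $C_1$, terms of the first kind are absorbed because of their lower rank. The other two kinds carry a factor $\varepsilon^{1/2}$, up to logarithms. Hence
$$\langle L\phi,\partial_y\phi\rangle\ge c_0\|\phi\|^2,\tag{17}$$
with $c_0>0$ independent of $\varepsilon$.

**Step 3: the nonlinear terms.** Suppose $\|\phi\|\le\varepsilon^J$. On the support of $\Xi$ we have $\mu\gtrsim\varepsilon^2\rho^J$. So on each unit $y$-interval there, the $H^k$ norm of $d\phi$ is at most $\delta^{J/2-2}$, and Sobolev's inequality bounds its $C^{k-2}$ norm.

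The remainder has the form $\mathcal Q_2(d\phi)\cdot\partial^2\phi+\mathcal Q_0(d\phi)$, with $\mathcal Q_2(0)=0$ and $\mathcal Q_0$ vanishing to second order. By (5) and Lemma 2, these functions are smooth for $|d\phi|\le\delta^{C_2}$, and their derivatives up to order $k+2$ are bounded by $\delta^{-C_2}$. The exponent $C_2$ depends only on $k$.

In $\langle\mathcal Q(\phi),\partial_y\phi\rangle$, the terms with $k+2$ derivatives have the form $\mu\,\mathcal Q_2\cdot\partial^2Z\phi\;\partial_yZ\phi$. We integrate these by parts as in Step 2. In all other terms of $Z\mathcal Q(\phi)$, at most one factor has more than $k-2$ derivatives on $d\phi$, and none has more than $k$. Each unit interval thus contributes at most $\delta^{J/2-C_3}$ times its share of $\|\phi\|^2$, with $C_3=C_3(k)$. For large $J$ this gives
$$|\langle\mathcal Q(\phi),\partial_y\phi\rangle|\le\varepsilon\|\phi\|^2 .$$
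For large $\ell$, Lemma 4 gives $|\langle\Xi\,\mathcal E(t_\ell),\partial_y\phi\rangle|\le\varepsilon^{J+1}\|\phi\|$. With (17) we conclude that
$$\langle\mathcal P(\phi),\partial_y\phi\rangle>0\qquad\text{whenever }\|\phi\|=\varepsilon^J.\tag{18}$$

**Step 4: existence.** We argue as in [14]. Take increasing finite-dimensional spaces of axisymmetric test functions $\eta$, with dense union. By (18) and Brouwer's theorem, each contains an $\eta$ for which $\|\phi\|\le\varepsilon^J$ and $\mathcal P(\phi)$ is orthogonal to that space.

A subsequence converges in $C^2_{\rm loc}$ to some $\phi$ with $\|\phi\|\le\varepsilon^J$. This limit obeys the stated pointwise bounds. The function $f=\mathcal P(\phi)$ is axisymmetric, so $\langle f,\eta\rangle=0$ in the sense of distributions for all test functions $\eta$.

For fixed $\varepsilon$ this is a uniformly elliptic equation of order $2k$ for $f$. Since $\Gamma\lesssim\rho/\varepsilon^3$, we have $\int\mu f^2/\rho<\infty$. By interior estimates the same holds for all derivatives of $f$. After a cutoff we may therefore take $\eta=f/\rho$. The $y$-derivatives of $\rho$ are $O(\varepsilon)$, so
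$$0=\langle f,f/\rho\rangle\ge\tfrac12\sum_Z\varpi^{[Z]}\int\mu\,(Zf)^2/\rho .$$
Hence $f=0$. ∎

Each derivative with respect to $1/\lambda$ costs at most a factor $C\lambda^2/\varepsilon$. For large $J$, therefore, $t-u$ is of class $C^{k-1}$ at $\mathscr I^+$ and equals $-2\varepsilon^2/\lambda+O(\lambda^{-2})$.

By (5), both $\alpha/r$ and $N^\lambda/r$ tend to $K_0/2$. The squared conformal norm of $dt$ tends to $-4/K_0^2$, so the slices are spacelike at $\mathscr I^+$. Also
$$K=K_0+\frac{N(\alpha)}{\alpha+n}\to\frac{3K_0}2 .$$

### 3.5 Continuation to the throat

We start from $y_1=y_s-\frac1{10}$, where the equation is hyperbolic and $t=v+\psi$ with $\psi'<0$. Since the throat is unknown, we exchange the roles of $\psi$ and $\lambda$. Put
$$\psi_1=\psi|_{y=y_1},\qquad s=\kappa(\psi-\psi_1),\qquad \lambda=X(s,\omega),$$
and let $Q=DX$ and $W=-\kappa X_s/\alpha$. Then $\psi'=-1/(\alpha W)$ and $D\psi=Q/(\alpha W)+D\psi_1$. Define
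$$R=-F+2U\cdot Q-|Q|^2,\qquad c_1=1+(U-Q)\cdot D\psi_1,\qquad c_2=1+\alpha^2|D\psi_1|^2 .$$
The first equation in (5) becomes $c_2W^2-2c_1\alpha W=R$. The other two give
$$\beta:=Q\cdot N-N^\lambda=c_2W-c_1\alpha=\sqrt{c_2R+c_1^2\alpha^2}.$$
The root is the positive one because $\beta\approx\kappa\varepsilon$ at $s=0$. This expresses $\beta$ and $W$ in terms of $X$, $Q$ and $\alpha$. Equation (3) is then equivalent to
$$\kappa X_s=-\alpha W,\qquad \kappa\,\partial_s\frac{S\beta}{\alpha+n}+D\cdot\big[Sm\,(U-Q-\alpha W D\psi_1)\big]=K_0SmW .\tag{19}$$

**Rescaling.** Let
$$X=\lambda_*+\varepsilon^3x,\qquad \alpha=\varepsilon^2z,\qquad q=\varepsilon Dx,\qquad \varkappa=\varepsilon D\psi_1 .$$
Note that $\varkappa\to0$ in $C^{k-2}$ as $\varepsilon\to0$. By Lemma 1(a) and (10), $\beta/\varepsilon$ and $p:=W/(\kappa\varepsilon)$ are smooth in $(x,q,z,\varkappa,\varepsilon,\omega)$, with $p=1+O(\varepsilon)$ and
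$$\beta=\kappa\varepsilon+\varepsilon^2\Big(\frac{\kappa^2}n-x\Big)+O(\varepsilon^3),\qquad \beta\,\partial_X\beta=-\kappa+O(\varepsilon^2),\qquad \kappa\,\partial_z\beta=\varepsilon^3z\big(1+O(\varepsilon+|\varkappa|^2)\big).$$

Multiply the second equation of (19) by $(\alpha+n)/(\varepsilon^3S)$. The two singular terms cancel:
$$-\varepsilon^{-3}\alpha W(\partial_X\beta+K_0)=z\big(x-\kappa^2/n+O(\varepsilon)\big).$$
At $\varepsilon=0$, $\varkappa=0$, the coefficient of $z_s$ is $z-\kappa^2/n$. The divergence contributes $-\varepsilon z\,(\gamma^{ij}+O(\varepsilon))D_iq_j$, together with smooth multiples of $\varepsilon Dz$ and $\varepsilon z$. We eliminate $q_s$ by means of $q_s=-\varepsilon D(zp)$.

Following the idea of [15], we put $z=\zeta^2$. The system becomes
$$x_s=-\zeta^2p,\qquad q_s=-\varepsilon D(\zeta^2p),\qquad \zeta_s=-\zeta\big(\Lambda+\varepsilon H^{ij}D_iq_j\big)+\varepsilon V\cdot D\zeta .\tag{20}$$
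Let $z_1=e^{-1/10}\kappa^2/n$. The coefficients $p,\Lambda,H,V$ are smooth functions of $(x,q,\zeta,\varkappa,D\varkappa,\varepsilon,\omega)$ near the compact set
$$\varepsilon=0,\qquad q=\varkappa=D\varkappa=0,\qquad 0\le x=\zeta^2\le z_1 .$$
On that set $p=1$, $\Lambda=\frac12$ and $H=\gamma/(2(\kappa^2/n-\zeta^2))>0$.

In the $q$-equation we replace $\varepsilon Dx$ by $q$ and use $D_iq_j=D_jq_i$. Its principal part then consists of a scalar transport term and $-\varepsilon\zeta\tilde p\,D\zeta$, where $\tilde p=2p+\zeta\partial_\zeta p>0$. Multiplying this equation by $H/\tilde p$ makes (20) symmetric hyperbolic, even at $\zeta=0$.

By axial and reflection symmetry $q$ remains closed. Hence $q-\varepsilon Dx$ obeys a homogeneous linear ordinary differential equation and stays zero.

We use the standard theory of quasilinear symmetric hyperbolic systems [16] in $H^l(S^2)$, with $l=k-4$. Solutions exist locally, are unique, and depend continuously on data and coefficients. They continue as long as the $H^l$ norm stays bounded and the values stay in a compact subset of the domain of the coefficients.

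By Lemma 2 and Proposition 5, the data at $s=0$ converge in $H^l$ to $(x,q,\zeta)=(z_1,0,\sqrt{z_1})$ as $\varepsilon\to0$. The limiting solution is
$$x=\zeta^2=z_1e^{-s},\qquad q=0 .$$
For any fixed $s_1$ and small $\varepsilon$, the solution therefore exists on $[0,s_1]$ and is close to this one. By uniqueness it agrees with that of Proposition 5 for small $s$.

**Global existence.** Suppose that $\|(x,q,\zeta)\|_{H^l}\le c_3$ on some interval starting at $s_1$. Here $c_3$ is a fixed constant, so small that $\Lambda+\varepsilon H^{ij}D_iq_j\ge\frac14$. Integration along the flow of $V$ gives
$$0<\zeta\le\zeta_1e^{-(s-s_1)/4},\qquad \zeta_1=\sup\zeta(s_1).$$
By interpolation, $\|\zeta\|_{H^{l-1}}\le C\zeta_1^{1/l}e^{-(s-s_1)/(4l)}$.

Let $\mathcal H$ be the symmetrized $H^l$ energy. In $d\mathcal H/ds$, the terms with $l+1$ derivatives are removed by integration by parts. The $\zeta$-equation yields at most $(-\frac12+C\varepsilon)\|D^l\zeta\|_{L^2}^2\le0$ from the terms quadratic in $D^l\zeta$. All other terms are bounded by $C\|\zeta\|_{H^{l-1}}$. This is because the first two right-hand sides in (20) are quadratic in $\zeta$, and the third is linear in it. Thus
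$$\mathcal H(s)\le\mathcal H(s_1)+C\zeta_1^{1/l},$$
with $C$ independent of $\varepsilon$ and $s_1$.

For large $s_1$ and small $\varepsilon$ this improves the assumed bound. The solution therefore exists for all $s\ge0$. The lapse is positive and decays exponentially. The function $X$ is strictly decreasing in $s$, so it can be inverted to give $\psi$. It converges exponentially in $C^{l-3}$ to a limit
$$X_\infty(\omega)=-\kappa\varepsilon^2/2+O(\varepsilon^3).$$

The slice $t=0$ is the graph $\lambda=X(-\kappa(v+\psi_1),\omega)$. It converges to $\lambda=X_\infty$ as $v\to-\infty$. The conormal of the limit has squared norm $-R=-\kappa^2\varepsilon^2+O(\varepsilon^3)<0$, so the throat is spacelike. Converting $\lambda$ to $r$ with $\partial_r\lambda=\Sigma/(r_+^2+a^2)$ at the horizon gives (7). This completes the proof of the theorem. ∎

## 4. Discussion

We have shown that the stationary hyperboloidal trumpets of [3] do not depend on spherical symmetry. The unmodified condition (1) admits them for every subextremal Kerr–Newman black hole once the offset is large. A single value of $K_0$ serves any compact range of masses, spins and charges below extremality.

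The limit $K\to3K_0/2$ is unaffected by rotation. The throat, on the other hand, is no longer a surface of constant $r$, unlike that of the explicit slices in [10]. By (7) it lies at smaller $r$ on the equator than at the poles. For $a=e=0$, (7) reduces to $r\approx2M-1/(8MK_0^2)$. At $K_0=1/M$ this gives $1.875M$, to be compared with the value $1.8831M$ reported in [3].

The result has two limitations. First, the threshold $K_*$ is not explicit. Our proof allows it to grow with the required differentiability and as extremality is approached. The appendix shows that no threshold is needed in the Schwarzschild spacetime, but we do not know whether this remains true with rotation.

Second, we prove existence only, and make no claim that the slicings are dynamically stable. Vañó-Viñuales [5] has expressed doubt that (1) is suitable for evolutions as it stands, and current codes add damping terms near $\mathscr I^+$ [4, 6]. It would be useful to carry the present construction over to those gauges.

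## Appendix. The Schwarzschild spacetime with arbitrary offset

**Proposition 6.** *For $a=e=0$ and all $n,K_0>0$, condition (1) has a smooth, spherically symmetric hyperboloidal trumpet slicing.*

*Proof.* Here (8) is exact, with $F=1-2/r$ and $\theta=2/r$. It gives
$$(F+n\alpha)\,\alpha'=(\alpha+n)\,Y,\qquad Y=r^{-2}+b\,(K_0-2b/r),\tag{A1}$$
$$(F+n\alpha)\,b'=\alpha(\alpha+n)(K_0-2b/r)+b/r^2 .\tag{A2}$$
On the branch $b=-\sqrt{\alpha^2-F}$, regard $Y$ as a function of $(r,\alpha)$. Then $\partial_\alpha Y<0$ for $\alpha>0$. Where $Y=0$ we have $1/r>2b^2$, and hence
$$r\,\partial_rY=3/r^2+K_0(1/r-b^2)/|b|>0 .$$

Along the curve $F+n\alpha=0$, the function $Y$ is negative near $r=0$, positive near $r=2$, and increasing at each zero. So the vector field
$$\dot r=F+n\alpha,\qquad \dot\alpha=(\alpha+n)Y$$
has exactly one zero. By the signs above it is a saddle whose unstable curve has positive slope. The same signs show that the regions $\{\dot r,\dot\alpha>0\}$ and $\{\dot r,\dot\alpha<0\}$ are forward invariant. We follow the unstable curve, which is smooth through the saddle.

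On its inner half, (A1) gives $\alpha'\ge n/r$ if $r\le1$. So $\alpha$ vanishes at some $r_0\in(0,2)$, with $\alpha'(r_0)>0$. The function $\psi_-'=-1/(\alpha(\alpha-b))$ has a simple pole there, which gives the cylindrical end.

On the outer half, $F+n\alpha$ is positive and increasing, and $K_0|b|<r^{-2}$ as long as $b<0$. If $b$ stayed negative, we would have $b\to0$ and, by (A2), $b'\to K_0$, which is impossible. So $b$ reaches zero, necessarily at some $r>2$. In particular $b<0$ at the horizon, where $\psi_-'$ is therefore regular. Equation (A2) continues the solution, with $b>0$ from then on.

Wherever $0\le b\le K_0r/4$, (A2) gives $b'\ge K_0/2$. Hence $b\ge K_0r/4$ for large $r$. The difference $Z=b-K_0r/2$ obeys
$$Z'=-\frac{2\alpha(\alpha+n)}{r(F+n\alpha)}\,Z+\frac b{r^2(F+n\alpha)}-\frac{K_0}2 .$$
The damping coefficient is bounded below by a positive constant and the source is bounded, so $Z$ is bounded. The right side is then a smooth function of $(1/r,Z)$, equal to $-K_0Z/n-K_0/2$ at $1/r=0$. Thus $Z\to-n/2$, and $Z$ is smooth at infinity by (★). It follows that
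$$t=u-\int_r^\infty\frac{dr}{\alpha(\alpha+b)}$$
is smooth at $\mathscr I^+$, with $\alpha/r\to K_0/2$. ∎
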